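# Radiatively Opened Higgs Funnels for Singlino-dominated Thermal Dark Matter in the $Z_3$ invariant NMSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

A tree-level sum rule of the $Z_3$ invariant NMSSM has been used to argue that a Singlino-dominated lightest supersymmetric particle (LSP) heavier than about 50 GeV cannot annihilate resonantly through a singlet-like Higgs boson. We show that this ceiling disappears at one loop. For heavy Higgsinos and an aligned Higgs sector, the sum rule becomes
$$m_{H_S}^2+\tfrac13m_{A_S}^2-m_\chi^2=\frac{\lambda^2\mu^2}{2\pi^2}\Big(1+\ln\frac{4}{\sin^22\beta}\Big).$$
The right-hand side opens both the pseudoscalar and the scalar funnel. We prove that, at leading order, both can be realized in the global minimum of the Higgs potential, and we bound the relic density in closed form. In the scalar funnel, the annihilation rate is fixed by the singlet expectation value and the distance from resonance. A one-parameter family of such points covers LSP masses from 100 to 790 GeV, and we give pseudoscalar-funnel benchmarks at 400 GeV and 1 TeV. These points need no co-annihilation, can account for all of the dark matter, and lie below the LZ limits.

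## 1 Introduction

Thermal freeze-out of a weakly interacting particle is one of the simplest explanations of the dark matter (DM) density, $\Omega h^2=0.120\pm0.001$ [1]. Direct detection now constrains it severely. The LZ limit on the spin-independent (SI) cross-section reaches $2.2\times10^{-48}\,\mathrm{cm}^2$ at 40 GeV [2]. The spin-dependent (SD) neutron limit reached $1.49\times10^{-42}\,\mathrm{cm}^2$ in the first run [3] and has since improved by less than an order of magnitude [2]. A viable candidate must therefore annihilate efficiently while coupling very weakly to nucleons.

The Singlino of the Next-to-Minimal Supersymmetric Standard Model (NMSSM) [4] is a natural candidate. It is accompanied by a singlet-like scalar $H_S$ and pseudoscalar $A_S$, either of which could act as an $s$-channel resonance, or funnel. In the $Z_3$ invariant model, however, the three masses obey the tree-level relation [5]
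$$m_{H_S}^2+\tfrac13m_{A_S}^2=m_\chi^2+\mathcal O(\lambda^2v^2),\tag{1.1}$$
where $\chi\equiv\tilde\chi_1^0$ is the LSP. For a heavy Singlino, placing either boson at $2m_\chi$ makes the other tachyonic.

De, Adhikary, Barman, Bhattacherjee and Godbole [6] classified the annihilation modes of a Singlino LSP up to 1 TeV. Using Eq. (1.1), they concluded that within their parameter space the singlet funnels close at about 50 GeV, and that co-annihilation is required above about 100 GeV. Non-resonant annihilation into $t\bar t$ or singlet pairs is also possible if the Higgsino admixture or $\kappa$ is sizeable [7, 8]. Heavier Singlinos have recently attracted renewed interest [9, 10], and Ref. [10] again finds the $Z_3$ mass correlations restrictive.

Two earlier works are closest to ours. Draper et al. [11] showed that Higgs and Higgsino loops raise $m_{H_S}^2$ by a term proportional to $\lambda^2\mu^2/2\pi^2$, and applied this to an LSP below about 10 GeV. Badziak, Olechowski and Szczerbiak [12] observed that loop corrections to Eq. (1.1) can permit the pseudoscalar funnel. Their example has a 150 GeV LSP and a light singlet scalar. A singlet scalar resonance decaying into two pseudoscalars has been considered for a Singlino of about 10 GeV [13].

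In this work, we study the regime in which the loop term is as large as $m_\chi^2$ and the Higgsinos weigh a few TeV. We obtain the sum rule in closed form, including its non-logarithmic part, and determine when the resulting vacuum is the global minimum. We then construct thermal DM solutions in the scalar funnel up to 790 GeV and in the pseudoscalar funnel at up to 1 TeV. To our knowledge, neither funnel has previously been realized at these masses in the $Z_3$ invariant model. The analysis is analytic, and no spectrum generator or relic density code is used. It concerns the DM part of Ref. [6]; we do not revisit the collider analysis.

In Sec. 2, we derive the one-loop sum rule. Sec. 3 treats vacuum stability and the experimental constraints. The two funnels are analyzed in Sec. 4, benchmarks are given in Sec. 5, and Sec. 6 contains our conclusions.

## 2 The NMSSM framework

The superpotential is [4]
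$$W=W_{\rm MSSM}|_{\mu=0}+\lambda\widehat S\,\widehat H_u\!\cdot\!\widehat H_d+\tfrac\kappa3\widehat S^3 .\tag{2.1}$$
All parameters are real, with $\lambda,\kappa>0$, $\mu=\lambda v_S>0$ and $v=174$ GeV. We define
$$\lambda S=ye^{i\theta},\qquad k=\kappa/\lambda,\qquad \Phi=(H_u,\epsilon H_d^*).$$
The tree-level Higgs potential is then
$$V_0=\frac{m_S^2}{\lambda^2}y^2+\frac{2\kappa A_\kappa}{3\lambda^3}y^3\cos3\theta+\frac{k^2}{\lambda^2}y^4+\Phi^\dagger\mathcal M^2\Phi+V_4 ,\tag{2.2}$$
where $V_4=\lambda^2|H_u\!\cdot\!H_d|^2+V_D\ge0$ contains the doublet quartic terms. The $2\times2$ matrix $\mathcal M^2$ has diagonal entries $m_{H_u}^2+y^2$ and $m_{H_d}^2+y^2$. Its off-diagonal entry $b$ satisfies
$$|b|^2=y^2\big(A_\lambda^2+2A_\lambda ky\cos3\theta+k^2y^2\big).\tag{2.3}$$
We denote its eigenvalues by $m_\pm^2$.

We take $\mu\gg v$ and count $k\sim\lambda/4\pi$. The tree-level singlet quartic is then of the same order as the one-loop potential, as in the Coleman–Weinberg mechanism [14]. "Leading order" refers to this counting, with $v/\mu\to0$. At this order $m_\chi=2\kappa v_S=2k\mu$. Gauginos and sfermions are taken to be heavier than the Higgsinos.

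Electroweak symmetry breaking at $v\ll\mu$ requires that, at the vacuum $(y,\theta)=(\mu,0)$,
$$m_-^2=0,\qquad m_+^2=M_A^2=\frac{2\mu(A_\lambda+k\mu)}{\sin2\beta}.\tag{2.4}$$
The slope of the light eigenvalue there is
$$\partial_ym_-^2=2\mu-(A_\lambda+2k\mu)\sin2\beta\equiv2\eta\mu .\tag{2.5}$$
The mass-squared entry that mixes the singlet with the SM-like Higgs boson $H_{SM}$ equals $2\lambda v\mu\eta$. Positivity of the mass matrix therefore forces $\eta$ to be small when $m_{H_S}\ll\lambda\mu$ [11, 15]. We choose $A_\lambda$ to give $\eta=0$, which is the alignment condition of Ref. [16]:
$$A_\lambda=\frac{2\mu}{\sin2\beta}-2k\mu,\qquad M_A^2=\frac{4\mu^2}{\sin^22\beta}\Big(1-\frac k2\sin2\beta\Big).\tag{2.6}$$

At $\Phi=0$, the only fields outside the singlet multiplet whose masses depend on $S$ are the two Higgs doublets and the Dirac Higgsino doublet of mass $y$. Loops of the singlet multiplet itself are suppressed by $\kappa^2/16\pi^2$ relative to the terms we keep. The one-loop potential is
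$$V_1=\frac{h(m_+^2)+h(m_-^2)-2h(y^2)}{16\pi^2},\qquad h(z)=z^2\Big(\ln\frac z{Q^2}-\frac32\Big).\tag{2.7}$$

With $V=V_0+V_1$, the singlet masses are $m_{H_S}^2=\frac{\lambda^2}2\partial_y^2V$ and $m_{A_S}^2=\frac{\lambda^2}{2\mu^2}\partial_\theta^2V$. Since $\partial_yV=0$ at the vacuum,
$$m_{H_S}^2+\tfrac13m_{A_S}^2=\frac{\lambda^2}{2}\,\mathcal DV,\qquad \mathcal D=\partial_y^2-\frac1y\partial_y+\frac1{3y^2}\partial_\theta^2 .\tag{2.8}$$
The operator $\mathcal D$ annihilates constants, $y^2$ and $y^3\cos3\theta$, while $\mathcal Dy^4=8y^2$. The tree-level potential thus contributes $4\kappa^2v_S^2$, and
$$\mathcal D\,{\rm tr}\,\mathcal M^2=0,\qquad \mathcal D\det\mathcal M^2=8(1-k^2)y^2 .$$

At the aligned vacuum, $m_-^2$ and its first derivatives vanish. Hence $h(m_-^2)$ does not contribute to Eq. (2.8), and
$$\partial_ym_+^2=4\mu,\qquad \partial_\theta m_+^2=0,\qquad \mathcal Dm_+^2=-\mathcal Dm_-^2=-\frac{8(1-k^2)\mu^2}{M_A^2}.\tag{2.9}$$
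We now use $h'(z)=2z[\ln(z/Q^2)-1]$ and $h''(z)=2\ln(z/Q^2)$. With $\ell=\ln(M_A^2/Q^2)$,
$$\mathcal Dh(m_+^2)=32\mu^2\ell-16(1-k^2)\mu^2(\ell-1),\qquad \mathcal Dh(y^2)=8\mu^2\ln\frac{\mu^2}{Q^2}.$$
Combining these terms gives
$$m_{H_S}^2+\tfrac13m_{A_S}^2=4\kappa^2v_S^2+\frac{\lambda^2\mu^2}{2\pi^2}\Big[1+\ln\frac{M_A^2}{\mu^2}+k^2(\ell-1)\Big].\tag{2.10}$$
The scale $Q$ survives only in the $k^2$ term, which is of higher order and matches the running of $\kappa$ and of the singlet field. At leading order,
$$\boxed{\;m_{H_S}^2+\tfrac13m_{A_S}^2=m_\chi^2+\Delta,\qquad \Delta=\frac{\lambda^2\mu^2}{2\pi^2}L,\qquad L=1+\ln\frac4{\sin^22\beta}\;}\tag{2.11}$$

The parameter $A_\kappa$ drops out of this relation, and we trade it for $m_{A_S}$. The prefactor of $\Delta$ agrees with Ref. [11], whose logarithm also involves $m_Z$. No such logarithm arises in our limit, because the light doublet has no linear coupling to the singlet. For $\tan\beta=10$, we find $\sqrt\Delta=0.534\,\lambda\mu$, which is not bounded by the weak scale.

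Three classes of corrections have been dropped.

- **Electroweak symmetry breaking.** The term $m_-^2v^2$ adds about $\lambda^2v^2\sin^22\beta$ to $\Delta$, by Eq. (2.9). This is below 1% in our examples.
- **The Singlino self-energy.** The Higgs–Higgsino loop shifts $m_\chi$ by about $\frac{\lambda^2}{8\pi^2}\mu\sin2\beta\,\ln(M_A^2/\mu^2)$, an effect studied in Ref. [17]. This is below 3% in our examples.
- **Wave-function and two-loop terms.** These are of relative order $(\lambda^2,g^2,3y_t^2)L/16\pi^2$. We have not computed them, and estimate an uncertainty of about 10% on $\Delta$.

## 3 Parameter space and constraints

The free parameters of the singlet sector are now $\lambda$, $v_S$, $\tan\beta$, $m_\chi$ and $m_{A_S}$. We restrict them to
$$\lambda<0.7,\qquad \tan\beta\ge5,\qquad 0<k\le\cot\beta ,\tag{3.1}$$
where the first condition is the usual perturbativity bound [4].

### Constraints from vacuum stability

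Positive squared masses only ensure a local minimum. To study the global one, we first set $\Phi=0$. At leading order, $V_1$ can be evaluated at $k=0$, where it is a function $f(\xi)$ of $\xi=y^2$ alone. We define $\mathcal L(\xi)=4\pi^2f''(\xi)$, so that $\mathcal L(\mu^2)=L$.

Let $r=y/\mu$. Taylor's theorem with integral remainder gives
$$f(\xi)-f(\mu^2)-f'(\mu^2)(\xi-\mu^2)=\frac{\mu^4}{8\pi^2}(r^2-1)^2\,\bar L(r),\tag{3.2}$$
where $\bar L(r)$ is an average of $\mathcal L$ between $\mu^2$ and $\xi$ with positive weight. We eliminate $m_S^2$ using stationarity and write the cubic term as $-\frac29m_{A_S}^2v_S^2r^3\cos3\theta$. With the identity $r^3-1-\frac32(r^2-1)=\frac12(r-1)^2(2r+1)$, we obtain
$$V-V_{\rm vac}=\frac{v_S^2}4(r^2-1)^2B(r)+\frac29m_{A_S}^2v_S^2r^3(1-\cos3\theta),\tag{3.3}$$
$$B(r)=m_\chi^2+\Delta\frac{\bar L(r)}L-\frac49m_{A_S}^2\frac{2r+1}{(r+1)^2}.\tag{3.4}$$
As a check, $B(1)=m_{H_S}^2$. The vacuum is the global minimum in the $S$ plane if and only if $B(r)\ge0$ for all $r\ge0$.

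In Appendix A, we prove for $\tan\beta\ge5$ that
$$\bar L\ge L\ \ (r\le1),\qquad \bar L\ge\tfrac49L\ \ (1\le r\le2),\qquad \bar L>0\ \ (\text{all }r).\tag{3.5}$$
It follows that the vacuum is global whenever
$$m_{H_S}\ge\tfrac13m_{A_S}\qquad\text{and}\qquad m_{A_S}^2\le4.05\,m_\chi^2 .\tag{3.6}$$
To see this, note that the first condition is equivalent to $\Delta\ge\frac49m_{A_S}^2-m_\chi^2$. The function $(2r+1)/(r+1)^2$ is decreasing, with values $1$, $\frac34$ and $\frac59$ at $r=0$, $1$ and $2$. Therefore:

- For $r\le1$, $B\ge m_\chi^2+\Delta-\frac49m_{A_S}^2\ge0$.
- For $1\le r\le2$, $B\ge m_\chi^2+\frac49\Delta-\frac13m_{A_S}^2\ge\frac59m_\chi^2-\frac{11}{81}m_{A_S}^2>0$.
- For $r\ge2$, $B>m_\chi^2-\frac{20}{81}m_{A_S}^2\ge0$.

Conversely, $B(0)\ge0$ is necessary. It involves $L_0\equiv\bar L(0)\simeq L+\frac12$, which is given exactly in Eq. (A.5).

We next allow $\Phi\ne0$. At $\theta=0$, $\det\mathcal M^2$ is a quartic polynomial in $y$. It has no linear term, its two highest terms are $(1-k^2)y^4-2A_\lambda ky^3$, and it has a double root at $y=\mu$. These properties fix it completely. Using Eq. (2.6) and restoring $\theta$,
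$$\det\mathcal M^2=(y-\mu)^2\Big[(1-k^2)y^2+\mu(1-k\tan\beta)(1-k\cot\beta)(2y+\mu)\Big]+2A_\lambda ky^3(1-\cos3\theta).\tag{3.7}$$
For $0<k\le\cot\beta$, this is non-negative. The trace is positive, since ${\rm tr}\,\mathcal M^2\ge M_A^2-2\mu^2$.

The doublet terms in Eq. (2.2) are therefore non-negative for every $S$. Loop corrections to them change the energy at the minimum over $\Phi$ only at higher order. Thus Eqs. (3.1) and (3.6) ensure, at leading order, a global minimum in the full space of $S$, $H_u$ and $H_d$, up to the $Z_3$ degeneracy. We do not examine directions with sfermion expectation values.

### Constraints from collider experiments

All our points have $M_A>14$ TeV, $\eta=0$, and singlet states heavier than $m_{H_{SM}}/2$. The observed Higgs boson therefore has SM-like couplings and no new two-body decays. We take its mass as an input, supplied by multi-TeV stops as in the MSSM. The stop masses are independent of $S$ at $\Phi=0$, so this choice does not affect Eq. (2.11).

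The Higgsinos are heavier than 1.4 TeV, beyond the roughly 1 TeV reach of LHC searches [18]. The singlet bosons couple to SM fermions with at most about $v/v_S<0.05$ of the SM Higgs strength.

### Constraints from relic density and direct detection

With $x=m_\chi/T$, the LSP yield $Y$ obeys [19]
$$\frac{dY}{dx}=-\Lambda\,(Y^2-Y_{\rm eq}^2),\qquad \Lambda=\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}\,m_\chi\frac{\langle\sigma v\rangle}{x^2}.\tag{3.8}$$
An elementary comparison argument bounds the solution without numerical integration. Fix $x_1$ and let $U=Y-Y_{\rm eq}(x_1)$. For $x\ge x_1$ and $U>0$, we have $Y^2-Y_{\rm eq}^2\ge U^2$, so $d(1/U)/dx\ge\Lambda$. Once $U\le0$, it stays so. Hence, for any $x_2>x_1$,
$$Y_\infty\le Y_{\rm eq}(x_1)+\Big(\int_{x_1}^{x_2}\Lambda\,dx\Big)^{-1}.\tag{3.9}$$

We choose $x_1=31$, for which $Y_{\rm eq}=1.83\times10^{-12}/h_{\rm eff}$, and use $\Omega h^2=2.744\times10^8\,Y_\infty\,m_\chi/{\rm GeV}$. The SM plasma has $h_{\rm eff}\ge72$ for $T\ge3$ GeV and $g_*^{1/2}\ge8.3$ for $T\ge1$ GeV [20]. For $m_\chi\ge100$ GeV and $m_\chi/x_2\ge1$ GeV, this gives
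$$\Omega h^2\le0.007\,\frac{m_\chi}{\rm TeV}+\frac{1.03\times10^{-11}\,{\rm GeV}^{-2}}{J},\qquad J=\int_{31}^{x_2}\frac{\langle\sigma v\rangle}{x^2}\,dx .\tag{3.10}$$
Additional annihilation channels only strengthen this bound. It requires kinetic equilibrium only up to $x_2$, which we verify in Appendix B.

The tree-level scattering cross-sections follow from the Higgsino admixture of the LSP [12]. The SD cross-section is
$$\sigma_{SD_n}\simeq3.1\times10^{-38}\,{\rm cm}^2\,\big(N_{13}^2-N_{14}^2\big)^2,\qquad N_{13}^2-N_{14}^2=\frac{v^2}{v_S^2}\,\frac{\cos2\beta}{1-4k^2}.\tag{3.11}$$
The SI cross-section is
$$\sigma_{SI}\simeq\frac{m_N^4}\pi\bigg[\frac{f_N\,m'}{m_{H_{SM}}^2}+\frac{f_d\,m_\chi}{2v_S^2m_{H_S}^2}\bigg]^2,\qquad m'\equiv\frac{\partial m_\chi}{\partial v^2}=\frac{\lambda(\sin2\beta-2k)}{v_S(1-4k^2)}.\tag{3.12}$$
The first term is $H_{SM}$ exchange, with $f_N=0.30$. The second is $H_S$ exchange. Through its heavy-doublet admixture, $H_S$ couples to down-type quarks with strength $\simeq m_q/(\sqrt2v_S)$, and we take $f_d=0.14$.

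## 4 Annihilation processes with Singlino LSP

Equation (2.11) determines where each funnel exists. For the pseudoscalar funnel, $m_{A_S}=2m_\chi$ implies $m_{H_S}^2=\Delta-m_\chi^2/3$. Together with Sec. 3, this gives
$$\begin{aligned}
&\text{a local minimum for} && m_\chi^2<3\Delta,\\
&\text{a global minimum for} && m_\chi^2\le\tfrac97\Delta,\\
&\text{no global minimum for} && m_\chi^2>\tfrac97\Delta\,L_0/L .
\end{aligned}\tag{4.1}$$
The last two thresholds differ by at most 6% in $m_\chi$.

For the scalar funnel, $m_{H_S}=2m_\chi$ implies $m_{A_S}^2=3(\Delta-3m_\chi^2)$. The pseudoscalar is non-tachyonic and $H_S\to A_SA_S$ is open when
$$\tfrac3{10}\Delta<m_\chi^2<\tfrac13\Delta .\tag{4.2}$$
Equation (3.6) holds throughout this window, so the vacuum is global.

Both windows close if $\Delta$ is set to zero, which reproduces the tree-level obstruction. At one loop, they scale with $\lambda\mu$ and impose no absolute limit on $m_\chi$.

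To compute the rates, we write the mass of the resonance $R$ as $m_R=(2+\delta)m_\chi$ with $\delta>0$. The singlet bosons couple to the LSP with strength $\sqrt2\kappa=m_\chi/(\sqrt2v_S)$. With $\beta_\chi^2=1-4m_\chi^2/m_R^2$, the widths into LSP pairs are
$$\Gamma(H_S\to\chi\chi)=\frac{m_\chi^2m_{H_S}}{32\pi v_S^2}\,\beta_\chi^3,\qquad \Gamma(A_S\to\chi\chi)=\frac{m_\chi^2m_{A_S}}{32\pi v_S^2}\,\beta_\chi .\tag{4.3}$$

Let $\Gamma_\chi$ denote this width and $\Gamma_f$ the width into all other states. The total width is below $0.03\,\delta\,m_\chi$ for all points considered, so the narrow-width thermal average applies [19]:
$$\langle\sigma v\rangle=\frac{\pi^2m_R^2K_1(m_R/T)}{m_\chi^4\,T\,K_2^2(x)}\,\frac{\Gamma_\chi\Gamma_f}{\Gamma_\chi+\Gamma_f}.\tag{4.4}$$
We use $K_1(z)\ge\sqrt{\pi/2z}\,e^{-z}$ and, for $x\ge31$, $K_2(x)\le1.0614\sqrt{\pi/2x}\,e^{-x}$. In both funnels, the smaller partial width $\Gamma_<$ is less than 0.7% of the larger one. Therefore
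$$\langle\sigma v\rangle\ge0.88\times4\pi^{3/2}\Big(1+\frac\delta2\Big)^{3/2}\frac{\Gamma_<}{m_\chi^3}\,x^{3/2}e^{-\delta x}.\tag{4.5}$$
The integral in Eq. (3.10) is then elementary:
$$\int_{31}^{x_2}x^{-1/2}e^{-\delta x}dx=\sqrt{\frac\pi\delta}\,E,\qquad E={\rm erf}\sqrt{\delta x_2}-{\rm erf}\sqrt{31\,\delta}.\tag{4.6}$$

### The scalar funnel

Here the process is $\chi\chi\to H_S\to A_SA_S$, followed by the decay of $A_S$ into SM fermions. A similar process is known in non-supersymmetric models with a Goldstone boson [21].

The potential in Eq. (3.3) gives the $H_SA_SA_S$ coupling $(m_{H_S}^2+m_{A_S}^2)/(\sqrt2v_S)$, so
$$\Gamma(H_S\to A_SA_S)=\frac{(m_{H_S}^2+m_{A_S}^2)^2}{64\pi v_S^2m_{H_S}}\sqrt{1-\frac{4m_{A_S}^2}{m_{H_S}^2}}.\tag{4.7}$$
This exceeds $\Gamma_\chi$ by a factor of order $2/\beta_\chi^3$, and hence $\Gamma_<=\Gamma_\chi$. Since $(1+\delta/2)^{3/2}(2+\delta)\beta_\chi^3\ge2\delta^{3/2}$, we find
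$$\boxed{\;\langle\sigma v\rangle\ge0.88\,\frac{\sqrt\pi}{4v_S^2}\,(\delta x)^{3/2}e^{-\delta x},\qquad J\ge0.88\,\frac{\pi\,\delta\,E}{4v_S^2}\;}\tag{4.8}$$
At fixed $v_S$, this rate is independent of $m_\chi$, $\lambda$, $\tan\beta$ and all singlet–doublet mixing angles. It is most effective for $\delta$ of a few percent.

### The pseudoscalar funnel

The pseudoscalar mixes with the heavy doublet through the angle
$$\frac{\lambda v(A_\lambda-2k\mu)}{M_A^2}=\zeta\,\frac v{v_S}\sin\beta\cos\beta,\qquad \zeta=\frac{1-2k\sin2\beta}{1-\frac12k\sin2\beta}.$$
It therefore couples to top quarks as $\zeta m_t\cos^2\beta/(\sqrt2v_S)$, and to $f=b,\tau$ as $\zeta m_f\sin^2\beta/(\sqrt2v_S)$. The Higgsino loop adds the operator
$$\frac{A_S}{8\pi\sqrt2v_S}\big(\alpha_2W^a_{\mu\nu}\widetilde W^{a\mu\nu}+\alpha_YB_{\mu\nu}\widetilde B^{\mu\nu}\big).$$
These channels give $\Gamma_f=m_{A_S}M_f^2/(16\pi v_S^2)$, where
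$$M_f^2=\zeta^2\Big[3m_t^2\beta_t\cos^4\beta+(3m_b^2+m_\tau^2)\sin^4\beta\Big]+\frac{3\alpha_2^2+\alpha_Y^2}{32\pi^2}\,m_{A_S}^2\tag{4.9}$$
and $\beta_t$ is the top velocity. We use running values appropriate to 2 TeV: $m_t=140$ GeV, $m_b=2.3$ GeV, $m_\tau=1.75$ GeV, $\alpha_2=0.032$ and $\alpha_Y=0.010$. In this funnel $\Gamma_<=\Gamma_f$, and
$$J\ge0.88\,\frac{\pi M_f^2\,E}{2m_\chi^2v_S^2\sqrt\delta}.\tag{4.10}$$

## 5 Benchmark Scenarios

For the scalar funnel, we take
$$\tan\beta=10,\quad v_S=6\ {\rm TeV},\quad m_{H_S}=2.03\,m_\chi,\quad m_{A_S}=0.7\,m_\chi,\quad 0.24\le\lambda\le0.67 .\tag{5.1}$$
The sum rule gives $m_\chi=0.2946\,\lambda^2v_S$, which runs from 102 to 793 GeV, while $\mu$ runs from 1.44 to 4.02 TeV. Since $k=0.147\lambda<0.1$, the whole family satisfies Eqs. (3.1) and (3.6).

Choosing $x_2=100$ gives $E=0.158$. Equations (3.10) and (4.8) then yield
$$\Omega h^2\le0.113+0.007\,\frac{m_\chi}{\rm TeV}<0.119 .\tag{5.2}$$
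Along the family, $\lambda(\sin2\beta-2k)\le0.0333$, so that
$$\sigma_{SI}\le1.3\times10^{-48}\,{\rm cm}^2,\qquad \sigma_{SD_n}\le2.3\times10^{-44}\,{\rm cm}^2 .\tag{5.3}$$
Both values lie below the lowest point of the corresponding LZ exclusion curve, without any rescaling by the relic density.

Table 1 lists two members of this family, BP1 and BP2, and two pseudoscalar-funnel points, BP3 and BP4. All four satisfy Eqs. (3.1) and (3.6). Each has a Singlino fraction above 99.7% and $\mu\gtrsim3m_\chi$, so co-annihilation plays no role. Indirect detection is discussed in Appendix C.

| | BP1 | BP2 | BP3 | BP4 |
|---|---|---|---|---|
| Funnel | $H_S$ | $H_S$ | $A_S$ | $A_S$ |
| $\lambda$ | 0.30 | 0.65 | 0.45 | 0.68 |
| $\kappa$ | 0.0133 | 0.0622 | 0.0500 | 0.1136 |
| $\tan\beta$ | 10 | 10 | 8 | 5.5 |
| $v_S$ (TeV) | 6.0 | 6.0 | 4.0 | 4.4 |
| $\mu$ (TeV) | 1.80 | 3.90 | 1.80 | 2.99 |
| $M_A$ (TeV) | 18.1 | 39.2 | 14.5 | 16.7 |
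| $\sqrt\Delta$ (GeV) | 288 | 1353 | 415 | 969 |
| $m_\chi$ (GeV) | 159 | 747 | 400 | 1000 |
| $m_{H_S}$ (GeV) | 323 | 1516 | 344 | 776 |
| $m_{A_S}$ (GeV) | 111 | 523 | 802 | 2002 |
| $\delta$ | 0.03 | 0.03 | 0.005 | 0.002 |
| $x_2$ | 100 | 100 | 200 | 500 |
| $E$ | 0.158 | 0.158 | 0.420 | 0.567 |
| $M_f^2$ (GeV$^2$) | – | – | 34 | 103 |
| Upper bound on $\Omega h^2$ | 0.115 | 0.119 | 0.098 | 0.118 |
| $\sigma_{SI}$ ($10^{-48}$ cm$^2$) | 1.1 | 0.02 | 0.5 | 0.4 |
| $\sigma_{SD_n}$ ($10^{-44}$ cm$^2$) | 2.1 | 2.3 | 12 | 8.4 |

*Table 1: Benchmark points, evaluated from the formulae of Secs. 2–4. The scattering cross-sections are tree-level values. BP2 lies near the blind spot $m_\chi=\mu\sin2\beta$.*

Each of these points can be moved to one with exactly the observed abundance. We increase $v_S$ while holding $\lambda^2v_S$, $\tan\beta$ and the three singlet masses fixed. This preserves Eqs. (2.11), (3.1) and (3.6). All annihilation rates decrease to zero along this path, so by continuity $\Omega h^2$ passes through 0.120.

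Direct detection remains satisfied along the way. The SD cross-section falls, and the bounds in Eq. (5.3) continue to hold. For BP3 and BP4, $m'$ peaks near $\lambda=3\sin2\beta/(4c)$, where $c=m_\chi/(\lambda^2v_S)$. Its maximum is $7.2\times10^{-6}\,{\rm GeV}^{-1}$, reached for BP4, and corresponds to $\sigma_{SI}<2\times10^{-48}\,{\rm cm}^2$.

The usual freeze-out approximation indicates where the crossing occurs. Integrating Eq. (4.8) from $x\simeq23$ to infinity with $g_*^{1/2}\simeq9.3$ gives $v_S\simeq8$ TeV for the scalar funnel. At this value, the family would extend to about 1 TeV. This last figure is an estimate, unlike the bound in Eq. (5.2).

The existence of these solutions does not rely on knowing $\Delta$ precisely. The masses entering $\delta$ are pole masses, and $\delta$ can be reset through $\kappa$ or $A_\kappa$. Since $\Delta\propto\lambda^4v_S^2$, a 10% correction to $\Delta$ is absorbed by a 2.5% change of $\lambda$ at fixed $v_S$ and fixed masses. Likewise, $\eta=0$ should be imposed on the loop-corrected mixing, which slightly shifts $A_\lambda$.

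The solutions do require tuning. The weak scale is tuned against a TeV-scale $\mu$, and alignment must hold to a few percent to keep $\sigma_{SI}$ near the quoted values. The resonance condition must hold at the level of $\delta$. All our points lie outside the range $\mu<900$ GeV scanned in Ref. [6], so they do not conflict with the numerical results of that scan.

## 6 Conclusion

We have shown that the mass ceiling on singlet Higgs funnels in the $Z_3$ invariant NMSSM is a feature of the tree-level approximation. Higgsino and heavy Higgs loops add the term $\Delta$ of Eq. (2.11) to the singlet sum rule. With TeV-scale Higgsinos, this term can exceed $m_\chi^2$.

At leading order, the pseudoscalar funnel lies in the global minimum of the Higgs potential for $m_\chi^2\le9\Delta/7$, and this condition is sharp to within 6% in mass. The scalar funnel opens for $3\Delta/10<m_\chi^2<\Delta/3$, where the vacuum is always global within Eq. (3.1). Its annihilation rate is set by $v_S$ and $\delta$.

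Explicit solutions exist for every LSP mass from about 100 to 790 GeV in the scalar funnel, and at 400 GeV and 1 TeV in the pseudoscalar funnel. This is the mass range in which Ref. [6] required co-annihilation. Here a nearly pure Singlino, well separated from the Higgsinos, can form all of the DM while satisfying the LZ limits. A two-loop spectrum calculation would sharpen the relation between $\lambda$ and the singlet masses, and sfermion directions of the potential remain to be checked for a specified stop sector.

## Appendix A: Convexity of the one-loop potential

At $k=0$, Eq. (3.7) gives $\det\mathcal M^2=(\xi-\mu^2)^2$. The trace is $M^2+2(\xi-\mu^2)$, where $M=2\mu/\sin2\beta$. Hence
$$m_\pm^2=\frac{M^2(1\pm z)^2}{4z^2},\qquad z=\Big[1+\frac{4(\xi-\mu^2)}{M^2}\Big]^{-1/2},\tag{A.1}$$
with $\partial_\xi m_\pm^2=1\pm z$ and $\partial_\xi^2m_\pm^2=\mp2z^3/M^2$. Differentiating Eq. (2.7) twice gives
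$$16\pi^2f''=\sum_\pm(1\pm z)^2(2\mp z)\ln\frac{m_\pm^2}{Q^2}+4z^2-4\ln\frac\xi{Q^2}.$$
The two coefficients in the sum add up to 4, so $Q$ cancels:
$$\mathcal L=\ln\frac{m_+^2}\xi+\mathcal R(z),\qquad \mathcal R=z^2-\tfrac12(1-z)^2(2+z)\ln\Big|\frac{1+z}{1-z}\Big|.\tag{A.2}$$
The inequality $\ln u\le\frac12(u-1/u)$ for $u\ge1$ implies
$$\mathcal R\ge\frac{2z}{1+z}\quad(z\ge1),\qquad \mathcal R\ge\frac{2z(z^2+z-1)}{1+z}\quad(z\le1).\tag{A.3}$$
In particular, $\mathcal R\ge1$ for $z\ge1$, and $\mathcal R\ge0$ for $z\ge0.62$.

**The range $\xi\le\mu^2$.** Here $z\ge1$. The ratio
$$\frac{m_+^2}\xi=\frac14\Big(\sqrt{4+M^2\cos^22\beta/\xi}+M/\sqrt\xi\Big)^2$$
decreases with $\xi$. Therefore $\mathcal L\ge\ln(M^2/\mu^2)+1=L$.

**The range $\mu^2\le\xi\le4\mu^2$.** For $\tan\beta\ge5$, we have $z\ge(1+3\sin^22\beta)^{-1/2}>0.83$, so $\mathcal R\ge0$. Since $m_+^2\ge M^2$, it follows that $\mathcal L\ge L-1-\ln4$. This is at least $\frac49L$, because $L\ge4.297>\frac95(1+\ln4)$.

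**Positivity for all $\xi$.** For $z\ge0.62$, we have $\mathcal R\ge0$ and $m_+^2>\xi$, so $\mathcal L>0$. For $z<0.62$, we use $m_+^2/(\xi-\mu^2)=(1+z)/(1-z)$ to obtain
$$\ln\frac{m_+^2}\xi\ge2z-\frac{\mu^2}{\xi-\mu^2}=2z-\frac{z^2\sin^22\beta}{1-z^2}.$$
Adding Eq. (A.3) gives
$$\mathcal L\ge\frac{z^2}{1-z^2}\Big[2(2+z)(1-z)-\sin^22\beta\Big]>0 .\tag{A.4}$$

Averaging these three bounds proves Eq. (3.5).

Finally, at $\xi=0$ the eigenvalues are $\mu^2\tan^2\beta$ and $\mu^2\cot^2\beta$. Inserting them into Eq. (3.2) gives
$$L_0=L+\tan^2\beta+\cot^2\beta+\tan^4\beta\,\ln\sin^2\beta+\cot^4\beta\,\ln\cos^2\beta .\tag{A.5}$$
The difference $L_0-L$ is 0.52 at $\tan\beta=5$ and tends to $\frac12$ at large $\tan\beta$.

## Appendix B: Kinetic equilibrium

Resonant annihilation can be sensitive to early kinetic decoupling [22], so we check the elastic scattering rate. Exchange of the $Z$ boson generates the interaction
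$$C\,\bar\chi\gamma^\mu\gamma_5\chi\,\sum_f\bar f\gamma_\mu(g_LP_L+g_RP_R)f,\qquad |C|=\frac{|N_{13}^2-N_{14}^2|}{2v^2}\simeq\frac1{2v_S^2}.$$
A massless fermion of energy $\omega$ and chiral coupling $g$ scatters with
$$\frac{d\sigma}{d\Omega}=\frac{C^2g^2\omega^2(3-\cos\vartheta)}{2\pi^2}.$$
The momentum-transfer cross-section is thus $\sigma_T=20C^2g^2\omega^2/3\pi$. The momentum relaxation rate is
$$\gamma=\frac1{3m_\chi T}\sum\int\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)\,\omega^2\sigma_T=\frac{155\pi^3}{189}\,\frac{C^2T^6}{m_\chi}\sum g^2 .\tag{B.1}$$
Keeping only neutrinos, $e$, $\mu$, $u$, $d$, $s$ and their antiparticles gives $\sum g^2=5.1$. Relative to the Hubble rate $H$,
$$\frac\gamma H\simeq200\,\Big(\frac{6\ {\rm TeV}}{v_S}\Big)^4\,\frac{100\ {\rm GeV}}{m_\chi}\,\Big(\frac T{\rm GeV}\Big)^4 .\tag{B.2}$$
At $x=x_2$, this ratio is about 200 or more for every point in Eq. (5.1) and Table 1, and it grows rapidly at earlier times.

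In the scalar funnel, the $A_S$ width exceeds $10^{-7}$ GeV, while $H<10^{-14}$ GeV. The annihilation products therefore remain in equilibrium with the SM plasma.

## Appendix C: Indirect detection

The scalar funnel is a $p$-wave process and is negligible at halo velocities. In the pseudoscalar funnel, present-day collisions lie below the resonance, and the Breit–Wigner tail gives
$$\sigma v\simeq\frac{\kappa^2\,\Gamma_f}{4m_\chi^3\,\delta^2}.\tag{C.1}$$
This equals $1.5\times10^{-28}\,{\rm cm^3/s}$ for BP3 and $2\times10^{-27}\,{\rm cm^3/s}$ for BP4. The dwarf-galaxy limits at these masses are weaker than the canonical thermal value of $2\times10^{-26}\,{\rm cm^3/s}$ [23], so both points satisfy them.
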